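\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, enumerate}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\G}{{\Gamma}}
\newcommand{\g}{{\gamma}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\Gal}{\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)}

\begin{document}
\title{Algebraic independence of values of modular L-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a newform
$$f(z)=\sum_{m=1}^{\infty}a(m)e^{2\pi i mz}, \qquad a(1)=1,$$
of weight $k\ge 2$ and of any level and character, with L-function $L_f(s)$. By the theorems of Manin \cite{M} and Shimura \cite{S2}, each critical value $L_f(n)$, $1\le n\le k-1$, is an algebraic multiple of a power of $\pi$ times one of two numbers $\omega^{\pm}(f)$. For $n\ge k$, Beilinson \cite{Be} and Deninger--Scholl \cite{DS} identified $L_f(n)$ with a regulator, and explicit integrals were later given by Rogers--Zudilin \cite{RZ}, Brunault \cite{Bru} and Brown \cite{B}. These results do not say whether the non-critical values are related to one another, or even whether they are irrational.

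Diamantis and O'Sullivan \cite{DOS} approached this question by placing quotients of L-values in fields generated by the Fourier coefficients of certain kernels. Using a kernel due to Brown, Diamantis \cite{D} replaced those coefficients by values of a shifted divisor series, and asked what could then be learnt about the quotients. He also drew attention to $\omega^+(f)/\omega^-(f)$; the transcendence of such periods is the subject of conjectures of Kohnen \cite{Ko}. Classical transcendence theory reaches critical values in weight $2$ (Schneider, W\"ustholz) and for forms with complex multiplication (Chudnovsky). We know of no earlier proof that a non-critical value of a newform of weight $k \ge 2$ is irrational.

In December 2026 OpenAI announced a general theorem on algebraic relations among periods \cite{O1}. The applications so far include odd zeta values, Dirichlet L-values, Gamma values and mixed Tate periods \cite{O2, Go, X}. The theorem turns a problem of algebraic independence into the computation of an algebraic group, as the period conjecture had long predicted (see \cite{An, KZ}). Here we carry out that computation for all newforms simultaneously.

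Hodge numbers are not enough for this, because they do not distinguish forms of the same weight. We therefore need each $L_f(n)$ as a period of an extension over $\Q$ whose Galois action is known exactly, and not only up to a finite character. We find it in the cohomology of a product of two Kuga--Sato varieties relative to a smooth divisor. Its regulator is an integral of Brown's kernel.

To state the result, call a cohomology group $H^i(X,Z)$ of a pair of varieties over $\Q$ {\it elementary} if $X$ is smooth and projective and $Z=\emptyset$, or if $i=1$, or if its Hodge numbers $h^{p,q}$ vanish for $p\ne q$. Let $\F$ be the field generated over $\Qb$ by the periods of all elementary groups. It contains $\pi$, the logarithms of algebraic numbers, the multiple zeta values and all critical values of newforms. For each imaginary quadratic field $K$, let $\Omega_K$ be a non-zero period of a holomorphic differential, defined over $\Qb$, on an elliptic curve with complex multiplication (CM) by $K$. Let $\mathcal R$ be a set of representatives of the non-CM newforms of weight at least $2$, up to twisting by Dirichlet characters.

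\begin{thm}\label{main}
Assume the announced period theorem (Th.~\ref{period} below).
\begin{enumerate}[(i)]
\item The numbers $L_f(n)$, where $f$ runs over all newforms of all weights $k\ge2$ and $n$ over the integers $n\ge k$, are algebraically independent over $\F$.
\item The field generated over $\Qb$ by $\pi$ and by the values of all these L-functions at all positive integers is purely transcendental. It is freely generated by
$$\pi,\qquad \Omega_K\ \ (\text{all }K),\qquad \omega^+(f),\ \omega^-(f)\ \ (f\in\mathcal R),\qquad L_f(n)\ \ (\text{all }f,\ n\ge k).$$
\end{enumerate}
\end{thm}

We display Th.~\ref{period} as a hypothesis because it is recent and unrefereed. We have not checked its proof, and we take its formulation from the accounts in \cite{I, X}. It enters only in the final step. Propositions \ref{pure}, \ref{ext} and \ref{unip}, which construct the extensions and compute the group, are unconditional.

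Here are some consequences of Theorem \ref{main}.

(a) Distinct normalised cuspidal eigenforms for SL$_2(\ZZ)$ have no CM and are not twists of each other. So, as $f$ varies over them, $\pi$, $\omega^{\pm}(f)$ and $L_f(n)$ $(n\ge k)$ are algebraically independent. In particular $\omega^+(f)/\omega^-(f)$ is transcendental, and so is the quotient of the completed L-values at any two distinct integers $\ge k$. Thus Manin's theorem has no analogue outside the critical strip.

(b) The numbers $L(E,n)$, for $n\ge2$ and $E$ running over the isogeny classes of elliptic curves over $\Q$, are algebraically independent. With \cite{RZ}, the logarithmic Mahler measure of $1+x+x^{-1}+y+y^{-1}$ is neither algebraic nor the logarithm of an algebraic number.

(c) For $f$ of level one, $n\ge k$ and $N\ge1$, the sums $\sum_{m\equiv b\ (N)}a(m)m^{-n}$, $b\in(\ZZ/N)^{\times}$, are algebraically independent. Indeed, they are obtained by an invertible linear substitution over $\Qb$ from the L-values of the distinct twists of $f$ by characters modulo $N$. This is a strong cuspidal analogue of the Chowla--Milnor conjecture.

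Newforms of weight one are not covered. The method would require a cohomological expression for their L-values, and we know of none in general.

\section{Relations among periods}

Varieties are quasi-projective over $\Q$ and need not be geometrically connected, so varieties over number fields are included. Let $H$ be a finite direct sum of spaces $H^i(X(\C),Z(\C);\C)(j)$, where $Z\subset X$ is closed and $(j)$ is a Tate twist. It carries three kinds of structure.

First, singular and algebraic de Rham cohomology give two $\Qb$-structures on $H$. We call their elements {\it Betti vectors} and {\it de Rham vectors}. The twist $(j)$ multiplies the former by $(2\pi i)^j$. A {\it Betti form} is a linear form with algebraic values on Betti vectors. A {\it period} is the value of a Betti form at a de Rham vector.

Secondly, $H$ has Deligne's bigrading $H=\bigoplus H^{p,q}$, which splits the weight filtration $W$ and the Hodge filtration $F$. Let $T=(\C^{\times})^2$ act on $H^{p,q}$ by $t_1^pt_2^q$. The Mumford--Tate group $\MT$ is the smallest algebraic subgroup of GL$(H)$ which contains the image of $T$ and is defined over $\Q$ with respect to rational singular cohomology. We identify algebraic groups with their complex points.

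Thirdly, after fixing an isomorphism $\Qb_2\cong\C$, the $2$-adic cohomology gives a linear action $\rho$ of $\Gal$ on $H$. The image $c$ of complex conjugation is the $\C$-linear involution induced by complex conjugation on $X(\C)$, multiplied by $(-1)^j$. It preserves Betti vectors.

Let $G$ be the Zariski closure of the group generated by $\MT$ and the image of $\rho$. Write $G^{\circ}$ for its identity component and $\mathfrak g$ for its Lie algebra. Both $\MT$ and $\rho$ preserve $W$ and respect pull-backs, correspondences, boundary maps, residues and cup products. Hence so does $G$. In each argument we take $H$ large enough to include all the cohomology groups that occur.

By a {\it system} we mean a quotient $S/S'$, where $S'\subset S\subset H$ are $G$-stable subspaces spanned by Betti vectors. It inherits Betti vectors and an action of $G$, and so a bigrading. A Betti form on $S/S'$ is induced by a Betti form on $H$.

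\begin{thm}[Period theorem, announced]\label{period}
Let $H$ be as above.
\begin{enumerate}[(a)]
\item Let $\varphi_1,\dots,\varphi_m$ be Betti forms and $e_1,\dots,e_m$ de Rham vectors. If a polynomial over $\Qb$ vanishes at $(\varphi_1(e_1),\dots,\varphi_m(e_m))$, then it vanishes at $(\varphi_1(ge_1),\dots,\varphi_m(ge_m))$ for every $g\in\MT$.
\item $\MT$ is the identity component of the Zariski closure of the image of $\rho$. In particular $G^{\circ}=\MT$.
\end{enumerate}
\end{thm}

This is the theorem of \cite{O1} together with the announced mixed form of the Mumford--Tate conjecture, as they are combined in Sect.~8.4 of \cite{I}. See also Input 4.2 of \cite{X}. Tate twists add nothing to the statement, since one may include $H^2(\mathbb P^1)$ in $H$ and clear denominators.

\section{The field of critical values}

For $N\ge5$ let $Y=Y_1(N)$ be the curve over $\Q$ classifying elliptic curves with an embedding of $\mu_N$. Let $\mathcal A\to Y$ be the universal curve and $\mathcal A^{\nu}$ its $\nu$-th fibre power. The fibre at $z=x+iy\in\HH$ is $\C^{\times}/e^{2\pi iz\ZZ}$, with coordinate $t$, and complex conjugation acts by $(z,t)\mapsto(-\bar z,\bar t)$. For $\g\in\G_0(N)$ write $d_{\g}$ for the lower right entry and $j(\g,z)$ for the usual automorphy factor. The group $\G_0(N)/\G_1(N)$, identified with $(\ZZ/N)^{\times}$ by $d_\g$, acts on $\mathcal A\to Y$ through the diamond operators $\langle d\rangle$, which are defined over $\Q$. In this model the cusps $\langle d\rangle\infty$ are rational, and at each of them $\mathcal A$ is the Tate curve over $\Q$.

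Let $V_{\nu}$ be the $\nu$-th symmetric power of the local system formed by the first cohomology of the fibres. Cohomology with coefficients in $V_{\nu}$ is cut out of that of $\mathcal A^{\nu}$ by the usual projector built from inversions and permutations of the factors \cite{Sc}. The class of $dt/(2\pi it)$ is $u=zv_1+v_2$, where $v_1,v_2$ is a rational flat basis of $V_1$ on $\HH$. It satisfies $\g^*u=j(\g,z)^{-1}u$. To a modular form $h$ of weight $\nu+2$ we attach
$$\omega_h=(2\pi i)^{\nu+1}h(z)\,u^{\nu}dz,\qquad \omega'_h=(2\pi i)^{\nu+1}h(-\bar z)\,\bar u^{\nu}d\bar z .$$
Complex conjugation pulls $\omega_h$ back to $(-1)^{\nu+1}\omega'_h$. On $\mathcal A^{\nu}$, the form $\omega_h$ corresponds to a holomorphic form of top degree with logarithmic poles at infinity. It is defined over $\Qb$ if $h$ has algebraic Fourier coefficients.

Let $f$ be a newform of weight $k$, level $N_f\mid N$ and character $\epsilon$. The rapidly decreasing forms $\omega_f,\omega'_f$ span a plane $M_f\subset H^1_c(Y,V_{k-2})$. We recall the following facts \cite{De1, Sc, R}.
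\begin{enumerate}[(M1)]
\item $M_f$ is a system, independent of $N$, of Hodge types $(k-1,0)$ and $(0,k-1)$. It occurs in the cohomology of a smooth projective variety, and $\omega_f$ is a de Rham vector.
\item The Galois action on $M_f$ is Deligne's representation. It determines $f$, and its determinant is the $(1-k)$-th power of the cyclotomic character times a finite character. If two such representations differ by a finite character, the forms are twists of each other.
\item The Galois action on $M_f$ is irreducible. If $f$ has no CM, it remains irreducible on every open subgroup.
\end{enumerate}
Since $c$ exchanges the lines of $\omega_f$ and $\omega'_f$, there is a basis of Betti vectors $\beta^{\pm}$ of $M_f$ with $c\beta^{\pm}=\pm\beta^{\pm}$. We normalise the periods of $f$ by
$$\omega_f=\omega^+(f)\beta^++\omega^-(f)\beta^-.$$
They lie in $\F$ by (M1). Put $L_f(\chi,s)=\sum\chi(m)a(m)m^{-s}$. We also need three facts about critical values.
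\begin{enumerate}[(C1)]
\item For $1\le n\le k-1$ we have $L_f(\chi,n)\in\Qb\,\pi^{n-k+1}\omega^{\pm}(f)$, the sign being $\chi(-1)(-1)^{k-1-n}$ (\cite{S2}, and Sect.~7 of \cite{De2}).
\item There are infinitely many primitive $\chi$ of each parity, with conductor prime to $N_f$, such that $L_f(\chi,k-1)\ne0$. This follows from the Euler product if $k\ge4$, from \cite{JS} if $k=3$, and from \cite{Ro} if $k=2$.
\item If $f$ has CM by $K$ and $1\le n\le k-1$, then $L_f(n)\in\Qb\,\pi^{n-k+1}\Omega_K^{k-1}$ (Damerell's theorem; see \cite{S1}).
\end{enumerate}
If $f'$ is the newform attached to the twist of $f$ by $\chi_0$, then $L_{f'}(\chi,k-1)$ and $L_f(\chi_0\chi,k-1)$ differ by finitely many Euler factors. These are algebraic and non-zero by Deligne's bound. By (C1) and (C2), the two periods of $f'$ are therefore those of $f$, up to order and to factors in $\Qb^{\times}$. By the same facts, each of $\omega^{\pm}(f)$ is an algebraic multiple of a critical value of a twist of $f$. With (C3) we obtain
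\begin{equation}\label{crit}
\Qb(\pi,\ \text{all critical values})=\Qb\big(\pi,\ \Omega_K\ (\text{all }K),\ \omega^{\pm}(f)\ (f\in\mathcal R)\big).
\end{equation}
Here each $\Omega_K$ lies in the left side by (C2) and (C3), applied to the twists of a newform of weight $2$ with CM by $K$.

Now let $K_1,\dots,K_l$ be distinct imaginary quadratic fields. Let $C_j$ be an elliptic curve over a number field in $\C$, with CM by $K_j$ normalised to act on $H^{1,0}(C_j)$ by the inclusion $K_j\subset\C$. As a variety over $\Q$, its first cohomology is the sum of the $H^1(C_j^{\sigma})$ over the conjugates $C_j^{\sigma}$. The group $G$ permutes the eigenlines of $K_j$ in these planes. Hence $G^{\circ}$ acts on $H^{1,0}(C_j)$ by a character $\theta_j$. Let $\theta_0$ be its character on $H^2(\mathbb P^1)$.

\begin{prop}\label{pure}
Let $f_1,\dots,f_m\in\mathcal R$ be distinct. Given non-zero vectors $w_i\in M_{f_i}$ and numbers $t_0,\dots,t_l\in\C^{\times}$, there is $g\in G^{\circ}$ with $g\omega_{f_i}=w_i$ and $\theta_j(g)=t_j$ for all $i$ and $j$.
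\end{prop}
\begin{proof}
Let $\mu(t)\in G^{\circ}$ act on $H^{p,q}$ by $t^p$. For $\sigma\in\Gal$ put $\mu_{\sigma}=\rho(\sigma)^{-1}\mu\rho(\sigma)$. The map $\rho(\sigma)$ takes $H^1(C_j)$ to $H^1(C_j^{\sigma})$ and commutes with $K_j$, which acts on $H^{1,0}(C_j^{\sigma})$ through $\sigma$. So, if $\eta_j$ is the quadratic character of $K_j$,
$$\theta_0(\mu_{\sigma}(t))=t,\qquad\theta_j(\mu_{\sigma}(t))=t^{(1+\eta_j(\sigma))/2}\quad(j\ge1).$$
The functions $1,\eta_1,\dots,\eta_l$ are linearly independent. Thus the $\theta_j$ are multiplicatively independent, and they map $G^{\circ}$ onto $(\C^{\times})^{l+1}$.

The derived group of $G^{\circ}$ lies in the kernel of each $\theta_j$, and SL$_2(\C)$ is transitive on non-zero vectors. It is therefore enough to show that the image $\mathfrak s$ of $[\mathfrak g,\mathfrak g]$ in $\bigoplus\mathfrak{sl}(M_{f_i})$ is the whole sum.

By (M3), $\mathfrak g$ acts irreducibly on each $M_{f_i}$. So $\mathfrak s$ is semisimple, and it maps onto each $\mathfrak{sl}(M_{f_i})$ through exactly one of its simple factors. Suppose that the same factor occurs for $i\ne j$. Then $\mathrm{Hom}_{\mathfrak s}(M_{f_i},M_{f_j})$ is a line, and it is $G$-stable because $G$ normalises $\mathfrak s$. Hence $M_{f_j}\cong M_{f_i}\otimes\theta$ for a character $\theta$ of $G$. The two Hodge types of $M_f$ differ by $(k-1,1-k)$, so $f_i$ and $f_j$ have the same weight. Taking determinants, we see that $\theta\circ\rho$ has finite order. By (M2), $f_j$ is a twist of $f_i$, a contradiction. The $m$ simple factors are thus distinct, as required.
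\end{proof}

\section{Brown's kernel as a regulator}

Fix a newform $f$ and an integer $n=k+r$ with $r\ge0$. Set
$$A_{f,n}=M_f^{\vee}(r+1).$$
Its Hodge types are $(-n,-r-1)$ and $(-r-1,-n)$. Let $\beta$ be a Betti vector spanning the line on which $c=-1$.

In substance, the next proposition is the theorem of Beilinson and Deninger--Scholl \cite{Be, DS}, who also start from a product of two Eisenstein classes. In level one the integral that appears is Brown's (Cor.~11.12 of \cite{B}, in the numbering used in \cite{D}). We give a direct proof in relative cohomology, which yields the precise statement we need.

\begin{prop}\label{ext}
There is an exact sequence of systems
$$0\to A_{f,n}\to B_{f,n}\to\C\to0,$$
with $G$ acting trivially on $\C$, and a generator $e$ of $B_{f,n}^{0,0}$ which is the image of a de Rham vector, such that
$$e-ce=\lambda\beta\qquad\text{with}\quad\lambda\in\F^{\times}L_f(n).$$
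In particular $\lambda\ne0$.
\end{prop}

\begin{proof}
{\it Eisenstein classes.} Let $\nu\ge0$ and let $\psi$ be a non-trivial character modulo $N\ge5$ with $\psi(-1)=(-1)^{\nu}$. For $l+l'\equiv\nu \pmod 2$ put
$$\mathcal E^s_{l,l'}(z)=\sum_{\g\in\G_{\infty}\backslash\G_0(N)}\frac{\bar\psi(d_{\g})\,y^s}{j(\g,z)^l\,j(\g,\bar z)^{l'}\,|j(\g,z)|^{2s}},$$
and define
$$E=\mathcal E^0_{\nu+2,0},\qquad\Phi=\frac{2i(2\pi i)^{\nu+1}}{\nu+1}\sum_{l=0}^{\nu}\mathcal E^1_{l,\nu-l}\,u^l\bar u^{\nu-l}.$$
These series converge absolutely if $\nu>0$. If $\nu=0$ they are defined by analytic continuation in $s$, and there is no pole because $\psi\ne1$. In all cases $\Phi$ has moderate growth, and $E$ is a holomorphic Eisenstein series of character $\psi$ with algebraic Fourier coefficients. Its constant term is $1$ at $\infty$ and $0$ at the cusps other than the $\langle d\rangle\infty$ (see Ch.~7 of \cite{Mi}). We have
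\begin{equation}\label{dPhi}
d\Phi=\omega_E-\omega'_E .
\end{equation}
For $\nu>0$ this follows by differentiating the identity
$$\frac{2iy}{\nu+1}\sum_{l=0}^{\nu}u^l\bar u^{\nu-l}=\int_{\bar z}^z(\tau v_1+v_2)^{\nu}d\tau$$
and summing over $\g$. For $\nu=0$ it is the value at $s=1$ of the identity $2i\,d\mathcal E^s_{0,0}=s(\mathcal E^{s-1}_{2,0}dz-\mathcal E^{s-1}_{0,2}d\bar z)$, multiplied by $2\pi i$.

By the Manin--Drinfeld principle, the Eisenstein part of $H^1(Y,V_{\nu})$ is a summand cut out by Hecke operators, and the residue map is injective on it. The residues of $\omega_E$ are algebraic and supported at the rational cusps $\langle d\rangle\infty$, where the target of the residue map is $\C(-\nu-1)$. Therefore
\begin{equation}\label{line}
\C[\omega_E]\ \text{ is a system isomorphic to }\ \C(-\nu-1).
\end{equation}

\smallskip
{\it The extension.} By (C2) we may choose a primitive $\chi$ of conductor $N_{\chi}\ge5$, prime to $N_f$, with
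$$\chi(-1)=(-1)^r,\qquad L_f(\chi,k-1)\ne0 .$$
From now on $N=4N_fN_{\chi}$, $\nu=n-2$ and $\psi=\overline{\epsilon\chi}$. Then $\psi\ne1$ and $\psi(-1)=(-1)^{\nu}$. Let $E_1,\Phi_1$ be the series attached to $(N,\nu,\psi)$. Let $E_2,\Phi_2$ be those attached to $(N_{\chi},r,\chi)$, pulled back to $Y=Y_1(N)$. Write $\omega_i,\omega'_i$ for the forms attached to $E_i$. Statements \eqref{dPhi} and \eqref{line} hold for both series, with $r$ in place of $\nu$ for the second. As $\chi$ is primitive,
$$E_2(z)=1+\alpha\sum_{m\ge1}\sigma(m)e^{2\pi imz},\qquad\sigma(m)=\sum_{d\mid m}\chi(d)d^{r+1},\qquad\alpha\in\Qb^{\times}.$$

Let $Z\subset Y\times Y$ be the union of the graphs of the $\langle d\rangle$, $d\in(\ZZ/N)^{\times}/\pm1$. The union is disjoint, since $4\mid N$ and so $\G_0(N)$ has no elliptic elements. Put $V=V_{\nu}\boxtimes V_r$. Then $H^2(Y\times Y,Z;V)$ is a summand of $H^{n+r}(X,\widetilde Z)$, where $X=\mathcal A^{\nu}\times\mathcal A^r$ has dimension $n+r$ and $\widetilde Z$ is the inverse image of $Z$.

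Take the part of the long exact sequence of $(Y\times Y,Z)$ on which the two groups of diamond operators act by $\psi$ and $\chi$. Both characters are non-trivial, so $H^0(Y,V_{\nu})^{\psi}=H^0(Y,V_r)^{\chi}=0$. By the K\"unneth formula, $H^1(Y\times Y,V)^{\psi,\chi}=0$. Further, $H^2(Z,V)=0$ as $Z$ is an affine curve. Restriction to the diagonal identifies $H^1(Z,V)^{\psi,\chi}$ with $H^1(Y,V_{\nu}\otimes V_r)^{\psi\chi}$. We obtain
\begin{multline}\label{seq}
0\to H^1(Y,V_{\nu}\otimes V_r)^{\psi\chi}\to H^2(Y\times Y,Z;V)^{\psi,\chi}\\
\to H^1(Y,V_{\nu})^{\psi}\otimes H^1(Y,V_r)^{\chi}\to0 .
\end{multline}
Twist this sequence by $n+r=(\nu+1)+(r+1)$. Let $S_0$ be its first term, and let $S$ be the inverse image of the line spanned by $[\omega_1]\otimes[\omega_2]$. By \eqref{line}, $S$ is a system and $G$ acts trivially on $S/S_0$.

Since $\nu=r+k-2$, we can compose the multiplication $V_r\otimes V_{k-2}\to V_{\nu}$ with the natural pairing $V_{\nu}\otimes V_{\nu}\to\C(-\nu)$. Cup product with $M_f\subset H^1_c(Y,V_{k-2})$ then defines a $G$-equivariant map
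$$P:S_0\to M_f^{\vee}(r+1)=A_{f,n}$$
which preserves Betti vectors. We shall see that $P\ne0$, so that $P$ is surjective by (M3). We set $B_{f,n}=S/\ker P$.

Represent relative classes by pairs $(\Theta,\vartheta)$, where $\Theta$ is a closed $2$-form on $Y\times Y$ and $\Theta|_Z=d\vartheta$. Pairs $(d\Xi,\Xi|_Z)$ are trivial. Let
$$e=(\omega_1\boxtimes\omega_2,\,0)\in S .$$
On $X$ this is given by an algebraic form of top degree over $\Qb$ with logarithmic poles at infinity. So $e$ is a de Rham vector, and after the twist it lies in $F^0$. As $F^0A_{f,n}=0$, its image in $B_{f,n}$ generates $B_{f,n}^{0,0}$.

\smallskip
{\it The integral.} Taking account of the twist, $ce=(\omega'_1\boxtimes\omega'_2,0)$. By \eqref{dPhi},
$$\omega_1\boxtimes\omega_2-\omega'_1\boxtimes\omega'_2=d(\Phi_1\boxtimes\omega_2-\omega'_1\boxtimes\Phi_2).$$
Hence $e-ce\in S_0$ is, up to sign, the class of the closed $1$-form
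$$\xi=\Phi_1\otimes\omega_2-\omega'_1\otimes\Phi_2$$
on $Y$. This form has moderate growth and $\omega'_f$ decreases rapidly, so $P(e-ce)(\omega'_f)$ is computed by integrating $\xi\wedge\omega'_f$ over $Y(\C)$.

The second term of $\xi$ contributes nothing, because $\omega'_1$ and $\omega'_f$ are both multiples of $d\bar z$. In the first term, $u^l\bar u^{\nu-l}$ is paired with $u^r\bar u^{k-2}$. The result vanishes unless $l=k-2$, and then it is a non-zero rational multiple of $(z-\bar z)^{\nu}$, up to a power of $2\pi i$. It follows that $P(e-ce)(\omega'_f)\in\Qb^{\times}\pi^{\ZZ}\,I(1)$, where
$$I(s)=\int_{\G_0(N)\backslash\HH}f(-\bar z)\,E_2(z)\,\mathcal E^s_{k-2,r}(z)\,y^n\,\frac{dx\,dy}{y^2}.$$
For $\mathrm{Re}(s)\gg0$, unfolding and Rankin's identity (Lemma 1 of \cite{S1}) give
\begin{align*}
I(s)&=\alpha\,\frac{\G(s+n-1)}{(4\pi)^{s+n-1}}\sum_{m\ge1}\frac{a(m)\sigma(m)}{m^{s+n-1}}\\
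&=\alpha\,\frac{\G(s+n-1)}{(4\pi)^{s+n-1}}\,\frac{L_f(s+n-1)\,L_f(\chi,s+k-2)}{L(\epsilon\chi,2s+n-2)},
\end{align*}
where $\epsilon\chi$ is viewed modulo $N_fN_{\chi}$. Both sides continue analytically to $s=1$. Since $n\ge2$ and $\epsilon\chi(-1)=(-1)^n$, we have $L(\epsilon\chi,n)\in\Qb^{\times}\pi^n$. Therefore
\begin{equation}\label{reg}
P(e-ce)(\omega'_f)\in\Qb^{\times}\pi^{\ZZ}\,L_f(n)\,L_f(\chi,k-1).
\end{equation}
This is non-zero, because the Euler product of $L_f$ converges absolutely at $n\ge k>(k+1)/2$. In particular $P\ne0$.

Finally, $c$ acts by $-1$ on $e-ce$, so $P(e-ce)=\lambda\beta$ for some $\lambda\in\C$. The number $\beta(\omega'_f)$ is an algebraic multiple of a power of $\pi$ times one of $\omega^{\pm}(f)$, so it lies in $\F$. By (C1), so does $L_f(\chi,k-1)$. Now \eqref{reg} gives $\lambda\in\F^{\times}L_f(n)$.
\end{proof}

For every $b\in B_{f,n}$, the vector $b-cb$ lies in $A_{f,n}$ and is negated by $c$. Thus the equation $b-cb=\varphi(b)\beta$ defines a Betti form $\varphi$ on $B_{f,n}$, and
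\begin{equation}\label{phi}
\varphi(e)=\lambda,\qquad\varphi(\beta)=2 .
\end{equation}

\section{Non-critical values}

Let $(f_1,n_1),\dots,(f_m,n_m)$ be distinct pairs, with $f_i$ a newform of weight $k_i\ge2$ and $n_i\ge k_i$. Denote the objects of the previous section by $A_i$, $B_i$, $e_i$, $\beta_i$, $\lambda_i$ and $\varphi_i$. We show that $G^{\circ}$ moves the $\lambda_i$ independently while fixing all elementary periods.

\begin{prop}\label{unip}
For all $t_1,\dots,t_m\in\C$ there is $g\in G^{\circ}$ which acts trivially on every elementary summand of $H$ and satisfies
$$\varphi_i(ge_i)=\lambda_i+t_i\qquad(i=1,\dots,m).$$
\end{prop}

The first half of the proof is a familiar argument of Kummer theory; for Tannakian versions see \cite{Ber, EM}.

\begin{proof}
The adjoint action of $T$ gives a bigrading $\mathfrak g=\bigoplus\mathfrak g^{p,q}$. Put $\mathfrak u=\bigoplus_{p+q<0}\mathfrak g^{p,q}$. This is the set of elements of $\mathfrak g$ that strictly lower $W$, so it is stable under $G$. An element of $\mathfrak u$ kills the pure system $A_i$ and maps $e_i$ into $A_i$. Define
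$$\kappa:\mathfrak u\to A_1\oplus\dots\oplus A_m,\qquad\kappa(D)=(De_1,\dots,De_m).$$
For $g\in G$ we have $g^{-1}e_i-e_i\in A_i$, so $gDg^{-1}e_i=gDe_i$. Hence $\kappa$ is $G$-equivariant.

No component of $\kappa$ is zero. To see this, let $\delta\in\mathfrak g$ act on $H^{p,q}$ by $p+q$. Since $c$ preserves $W$, the element $D_0=c\delta c-\delta$ lies in $\mathfrak u$. Now $\delta e_i=0$, and $\delta$ acts on $A_i$ by $w_i=k_i-1-2n_i\ne0$. By Prop.~\ref{ext},
$$D_0e_i=c\,\delta(e_i-\lambda_i\beta_i)=w_i\lambda_i\beta_i\ne0 .$$

The $A_i$ are irreducible under $G$ by (M3). They are also pairwise non-isomorphic: the Hodge types of $A_{f,n}$ determine $k$ and $n$, and then the Galois action determines $f$ by (M2). So every $G$-stable subspace of $\bigoplus A_i$ is the sum of some of the $A_i$. It follows that $\kappa$ is surjective.

Every Hodge type $(p,q)$ of every $A_i$ has $p\ne q$ and $p+q\le-3$. As $\kappa$ commutes with $T$, it remains surjective on
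$$\mathfrak n=\bigoplus_{p\ne q,\ p+q\le-3}\mathfrak g^{p,q}.$$
An element of $\mathfrak n$ kills every elementary group. For a pure group or an $H^1$, this is because the weights lie in an interval of length at most $2$. For a group of the third kind, it is because all its types are diagonal.

Choose $D\in\mathfrak n$ with $De_i=\frac12t_i\beta_i$ for all $i$, and put $g=\exp D\in G^{\circ}$. Then $g$ acts trivially on the elementary summands, and $ge_i=e_i+\frac12t_i\beta_i$ in $B_i$. The result follows from \eqref{phi}.
\end{proof}

{\it Remark.} Suppose that the pairs $(k_i,n_i)$ are distinct. Then the proof works with $G$ replaced by the group generated by $\MT$ and $c$. Indeed, $T$ and $c$ already act irreducibly on each $A_i$, and $T$ distinguishes the $A_i$. This smaller group has identity component $\MT$, since $c$ normalises $\MT$. Thus the algebraic independence over $\F$ of $L_f(k),L_f(k+1),\dots$ for a single form $f$ requires only part (a) of Th.~\ref{period}.

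\medskip

{\it Proof of Theorem \ref{main}:} (i) By Prop.~\ref{ext} it suffices to show that $\lambda_1,\dots,\lambda_m$ are algebraically independent over $\F$. Let $Q$ be a polynomial over $\F$ with $Q(\lambda_1,\dots,\lambda_m)=0$. After clearing denominators, its coefficients are polynomials over $\Qb$ in the periods of finitely many elementary groups. Include these groups in $H$. By \eqref{phi}, the equation is then a polynomial relation over $\Qb$ among periods of $H$.

Apply Th.~\ref{period} with the element $g$ of Prop.~\ref{unip}. The coefficients of $Q$ do not change, so
$$Q(\lambda_1+t_1,\dots,\lambda_m+t_m)=0\qquad\text{for all }t_1,\dots,t_m\in\C .$$
Hence $Q=0$.

(ii) Consider a polynomial over $\Qb$ vanishing at
$$\big(2\pi i,\ \Omega_{K_1},\dots,\Omega_{K_l},\ \omega^+(f_1),\omega^-(f_1),\dots,\omega^+(f_m),\omega^-(f_m)\big),$$
where now the $K_j$ are distinct and the $f_i\in\mathcal R$ are distinct. By Th.~\ref{period} and Prop.~\ref{pure}, it vanishes on $(\C^{\times})^{l+1}\times(\C^2\setminus\{0\})^m$, so it is zero. Thus the generators on the right of \eqref{crit} are algebraically independent. They lie in $\F$, and by (i) the non-critical values are algebraically independent over $\F$. By \eqref{crit}, the two families together generate the field in the statement. \qed

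\begin{thebibliography}{99}

\bibitem{An} Y. Andr\'e {\it Une introduction aux motifs} Panoramas et Synth\`eses 17, Soc. Math. France (2004)

\bibitem{Be} A. Beilinson {\it Higher regulators of modular curves} Contemp. Math. 55 (1986), 1--34

\bibitem{Ber} D. Bertrand {\it Unipotent radicals of differential Galois groups} Math. Ann. 321 (2001), 645--666

\bibitem{B} F. Brown {\it Multiple Modular Values for SL$_2(\ZZ)$} arXiv:1407.5167

\bibitem{Bru} F. Brunault {\it R\'egulateurs modulaires explicites via la m\'ethode de Rogers--Zudilin} Compos. Math. 153 (2017), 1119--1152

\bibitem{De1} P. Deligne {\it Formes modulaires et repr\'esentations $\ell$-adiques} S\'eminaire Bourbaki, exp. 355 (1969)

\bibitem{De2} P. Deligne {\it Valeurs de fonctions L et p\'eriodes d'int\'egrales} Proc. Sympos. Pure Math. 33, part 2 (1979), 313--346

\bibitem{D} N. Diamantis {\it Kernels of L-functions and shifted convolutions} arXiv:1611.06899

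\bibitem{DOS} N. Diamantis, C. O'Sullivan {\it Kernels for products of L-functions} Algebra Number Theory 7 (2013), 1883--1917

\bibitem{EM} P. Eskandari, V. K. Murty {\it On unipotent radicals of motivic Galois groups} Algebra Number Theory 17 (2023)

\bibitem{Go} Goel {\it Grothendieck's (1966) period conjecture holds for mixed Tate motives over every number field} preprint, Hexagon 2612.01575 (2026)

\bibitem{JS} H. Jacquet, J. Shalika {\it A non-vanishing theorem for zeta functions of GL$_n$} Invent. Math. 38 (1976), 1--16

\bibitem{Ko} W. Kohnen {\it Transcendence conjectures about periods of modular forms and rational structures on spaces of modular forms} Proc. Indian Acad. Sci. Math. Sci. 99 (1989), 231--233

\bibitem{KZ} M. Kontsevich, D. Zagier {\it Periods} in Mathematics Unlimited--2001 and Beyond, Springer (2001), 771--808

\bibitem{M} Y. Manin {\it Periods of parabolic forms and $p$-adic Hecke series} Math. USSR Sb. 21 (1973), 371--393

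\bibitem{Mi} T. Miyake {\it Modular forms} Springer (1989)

\bibitem{I} {\it Odd Ising Periods and Their Algebraic Relations} arXiv:2612.33855

\bibitem{O1} OpenAI {\it Monodromy and algebraic relations among periods} preprint, 11 December 2026

\bibitem{O2} OpenAI {\it Algebraic independence of odd zeta values} preprint, 11 December 2026

\bibitem{R} K. Ribet {\it Galois representations attached to eigenforms with Nebentypus} Lecture Notes in Math. 601, Springer (1977), 17--51

\bibitem{RZ} M. Rogers, W. Zudilin {\it On the Mahler measure of $1+X+1/X+Y+1/Y$} Int. Math. Res. Not. (2014), 2305--2326

\bibitem{Ro} D. Rohrlich {\it On L-functions of elliptic curves and cyclotomic towers} Invent. Math. 75 (1984), 409--423

\bibitem{Sc} A. Scholl {\it Motives for modular forms} Invent. Math. 100 (1990), 419--430

\bibitem{S1} G. Shimura {\it The special values of the zeta functions associated with cusp forms} Comm. Pure Appl. Math. 29 (1976), 783--804

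\bibitem{S2} G. Shimura {\it On the periods of modular forms} Math. Ann. 229 (1977), 211--221

\bibitem{DS} C. Deninger, A. Scholl {\it The Beilinson conjectures} in L-functions and Arithmetic, London Math. Soc. Lecture Note Ser. 153 (1991), 173--209

\bibitem{X} L. Xiang {\it Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values} arXiv:2612.21001

\end{thebibliography}
\end{document}
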